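\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\disj}{\mathbin{\dot\cup}}
\newcommand{\F}{{\mathbb{F}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Invariant doubly-even self-dual codes by counting.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"unther and Nebe showed that a group $G\le\Sym_n$ preserves some
doubly-even self-dual binary code exactly when $8$ divides $n$, the
self-dual composition factors of $\F_2^n$ have even multiplicities, and
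$G$ consists of even permutations.
We give a short proof that needs only linear algebra and the
Jordan--H\"older theorem.
\end{abstract}

\section{Introduction.}

Good self-dual codes are often found by prescribing a group of
automorphisms, so one wants to know which permutation groups can be
prescribed. For doubly-even self-dual binary codes the case of regular
groups was treated by Sloane and Thompson \cite{ST} and by
Mart\'inez-P\'erez and Willems \cite{MW}. The complete answer is due to
G\"unther and Nebe \cite[Theorem 5.2]{GN}. This note gives an elementary
proof of their result, which appears below as Theorem \ref{main}.

There are two proofs in \cite{GN}. The first works with $2$-adic lattices,
the spinor norm and Kneser's results on groups generated by reflections.
The second and shorter one, suggested by Griess, works in the orthogonal
group $O^+_{n-2}(2)$ and quotes the description of its Dickson homomorphism
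by intersections of maximal isotropic subspaces
\cite[Theorem 11.61]{Taylor}. Both start from an invariant self-dual code,
whose existence is derived from the uniqueness up to isometry of a
non-degenerate invariant symmetric form on a simple module. For this step
see also Fan and Zhang \cite{FZ}, who treat groups of odd order, and Jin and
Fan \cite{JF}, who appeal to a result of Dade.

We keep the outline of the second proof and replace each of its two
substantial ingredients by a count. Section \ref{codes} obtains the
invariant self-dual code from the fact that $S\oplus S$ has an odd number of
simple submodules if $S$ is simple. No forms have to be classified.
Section \ref{extension} recalls a formula that embeds a doubly-even code
into a self-dual one, and deduces the condition on the length from it.
In Section \ref{signs} the same formula, applied to four cosets, determines
the sign of a permutation. No orthogonal group is needed.
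Section \ref{results} combines these facts. All statements are proved in
full, and the references only serve to give credit.

\section{Codes.}\label{codes}

Let $n\ge1$. We write $x\cdot y=\sum_i x_iy_i$ for $x,y\in V:=\F_2^n$, and
$\wt(x)$ for the number of ones in $x$. The group $\Sym_n$ permutes the
coordinates, acting from the right.

\begin{definition}
A \emph{code} is a subspace $C\le V$. Its stabilizer in $\Sym_n$ is denoted
by $\Aut(C)$ and its orthogonal space by $C^\perp$. We say that $C$ is
\emph{self-orthogonal} when $C\le C^\perp$, \emph{self-dual} when
$C=C^\perp$, and \emph{doubly-even} when $4\mid\wt(c)$ for all $c\in C$.
A \emph{Type II code} is a code that is both doubly-even and self-dual.
\end{definition}

Fix $G\le\Sym_n$. By a module we mean a finite-dimensional right
$\F_2G$-module, and $[U:S]$ is the multiplicity of the simple module $S$ as
a composition factor of $U$.

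\begin{definition}
The \emph{dual} of a module $U$ is $U^*=\Hom_{\F_2}(U,\F_2)$ with the action
$(fg)(u)=f(ug^{-1})$. A module isomorphic to its dual is \emph{self-dual}.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{GN}}]\label{selfdual}
The group $G$ preserves a self-dual code if and only if $[V:S]$ is even for
all self-dual simple modules $S$.
\end{theorem}

The proof rests on the following count.

\begin{lemma}\label{odd}
Let $S$ be a simple module. For every non-degenerate $G$-invariant symmetric
bilinear form on $S\oplus S$ there is a submodule $T\ne0$ with $T=T^\perp$.
\end{lemma}

\begin{proof}
Consider the submodules $T$ other than $0$ and $S\oplus S$. By the
Jordan--H\"older theorem they are simple. So either $T=0\oplus S$, or $T$
projects isomorphically onto the first summand and is the graph of a unique
element of $\End_G(S)$. Hence there are $1+|\End_G(S)|$ such submodules.
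This number is odd, because $\End_G(S)$ is a nonzero $\F_2$-vector space.
The involution $T\mapsto T^\perp$ on this set therefore has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfdual}]
Let $M$ be a self-orthogonal $G$-invariant code. The scalar product induces
an isomorphism $V/M^\perp\cong M^*$, and the composition factors of $M^*$
are the duals of those of $M$. So every self-dual simple module $S$
satisfies
\begin{equation}\label{mult}
[V:S]=2\,[M:S]+[M^\perp/M:S].
\end{equation}

\noindent\underline{$\Rightarrow$:}
Apply \eqref{mult} to an invariant code $M=M^\perp$.

\noindent\underline{$\Leftarrow$:}
Choose $M$ maximal. The module $W:=M^\perp/M$ inherits an invariant
symmetric form from $V$, and by maximality this form vanishes identically on
no nonzero submodule. Hence $U\cap U^\perp=0$ for all submodules $U\le W$,
that is, the form is non-degenerate on each of them. In particular a simple
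submodule $S\le U$ is self-dual and splits off,
$U=S\oplus(U\cap S^\perp)$. By induction $W$ is a direct sum of self-dual
simple modules, and by \eqref{mult} each of them occurs an even number of
times. If $W\neq0$, then $W$ thus contains some $S\oplus S$, and Lemma
\ref{odd} gives a nonzero submodule on which the form vanishes. This
contradiction shows that $M=M^\perp$.
\end{proof}

\begin{remark}
The reduction to $M^\perp/M$ is standard and is the one used in \cite{GN}.
Lemma \ref{odd} takes the place of \cite[Lemmas 2.2 and 2.5]{GN}, where one
needs that $\End_G(S)$ is a field, the adjoint involution on this field, and
the surjectivity of squaring and of the norm.
\end{remark}

\section{From doubly-even codes to Type II codes.}\label{extension}

For all $x,y\in V$ we have
$$\wt(x+y)\equiv\wt(x)+\wt(y)+2\,(x\cdot y)\pmod 4 .$$
So doubly-even codes are self-orthogonal, and on a self-orthogonal code the
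weight modulo $4$ is additive with values $0$ and $2$.

The next construction is well known. It is the projection of one subspace
to another in a polar space (cf.\ \cite{Cameron}), and for $\dim E=1$ it is
the analogue for codes of Kneser's neighbours of a lattice \cite{Kneser}.

\begin{lemma}\label{project}
If $C\le V$ is a Type II code and $E\le V$ is doubly-even, then
$$C_E:=E+(C\cap E^\perp)$$
is a Type II code containing $E$.
\end{lemma}

\begin{proof}
Since $E\le E^\perp$ we have
$(C_E)^\perp=E^\perp\cap(C+E)=(E^\perp\cap C)+E=C_E$.
This self-dual code is spanned by words of weight divisible by $4$, so it is
doubly-even.
\end{proof}

As a first consequence we recover the classical condition on the length,
which is usually deduced from Gleason's theorem \cite{Gleason}.

\begin{corollary}\label{eight}
Type II codes of length $n$ exist if and only if $8\mid n$.
\end{corollary}

\begin{proof}
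Self-dual codes have dimension $n/2$, so we may assume that $n=2m$. The code
$$E:=\{(a_1,a_1,\ldots,a_m,a_m)\in V\mid a_1+\cdots+a_m=0\}$$
is doubly-even of dimension $m-1$. A word $x$ lies in $E^\perp$ exactly when
the $m$ sums $x_{2i-1}+x_{2i}$ are all equal.

\noindent\underline{$\Rightarrow$:}
Let $C$ be of Type II and choose $x\in C_E\setminus E$. Then $x\in E^\perp$
and $4\mid\wt(x)$. If the $m$ sums were $0$, then $x$ would lie in $E$. So
they are $1$, and $m=\wt(x)$ is divisible by $4$.

\noindent\underline{$\Leftarrow$:}
If $4\mid m$, then $E$ and $(1,0,\ldots,1,0)$ span a Type II code.
\end{proof}

\section{Permutations and intersections of codes.}\label{signs}

\begin{lemma}\label{sign}
Let $C\le V$ be a Type II code. Then for all $\pi\in\Sym_n$
$$\sign(\pi)=(-1)^{\dim C/(C\cap C\pi)}.$$
\end{lemma}

\begin{proof}
The formula holds for $\pi=1$. By induction on the number of transpositions
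it suffices to show that the dimensions of $C\cap D$ and $C\cap D\tau$
differ by one whenever $D$ is a Type II code and $\tau=(i,j)$ is a
transposition.

Let $v$ be the word of weight $2$ with support $\{i,j\}$, so that
$x\tau=x+(x\cdot v)v$ for all $x\in V$. No doubly-even code contains $v$.
In particular $v\notin D=D^\perp$, so $d\cdot v=1$ for some $d\in D$.
With $E:=D\cap\langle v\rangle^\perp$ we obtain
$$D=E\disj(d+E),\qquad D\tau=E\disj(d+v+E),$$
$$E^\perp=D+\langle v\rangle=E\disj(d+E)\disj(d+v+E)\disj(v+E).$$
By its definition, $C_E$ is the union of those of the four cosets that meet
$C$. By Lemma \ref{project} it has $2^{n/2}=2|E|$ elements, contains $E$ and
does not contain $v$. Hence $C$ meets exactly one of $d+E$ and $d+v+E$, and
it does so in a coset of $C\cap E$. So one of $C\cap D$ and $C\cap D\tau$
equals $C\cap E$ and the other is twice as large.
\end{proof}

\begin{remark}
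The formula itself is \cite[Lemma 7.1]{GN}. There the right-hand side is
known from \cite{Taylor} to be a homomorphism that is independent of $C$,
and it is evaluated on one example. The count above adapts the classical
argument that separates the maximal subspaces of a hyperbolic quadric into
two families (cf.\ \cite{Cameron}). Since only transpositions occur, a
single step of that argument is enough.
\end{remark}

\section{The main results.}\label{results}

\begin{theorem}[{\cite[Theorem 5.1]{GN}}]\label{alt}
Every automorphism of a Type II code is an even permutation.
\end{theorem}

\begin{proof}
This is the case $C\pi=C$ of Lemma \ref{sign}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{GN}}]\label{main}
A group $G\le\Sym_n$ lies in $\Aut(C)$ for some doubly-even self-dual code
$C\le\F_2^n$ if and only if
\begin{itemize}
\item[(a)] $n$ is divisible by $8$,
\item[(b)] $[\F_2^n:S]$ is even for all self-dual simple $\F_2G$-modules
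$S$, and
\item[(c)] $G\le\Alt_n$.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{$\Rightarrow$:}
The three conditions hold by Corollary \ref{eight}, Theorem \ref{selfdual}
and Theorem \ref{alt}, respectively.

\noindent\underline{$\Leftarrow$:}
By (b) and Theorem \ref{selfdual} the group $G$ preserves a self-dual code
$X$. The words of $X$ of weight divisible by $4$ form a $G$-invariant
doubly-even code $E$ of dimension at least $n/2-1$. By (a) and Corollary
\ref{eight} there is a Type II code of length $n$, so by Lemma \ref{project}
there is also one that contains $E$. Call it $C$. For $g\in G$ we have
$E=Eg\le C\cap Cg$ and hence
$$\dim C/(C\cap Cg)\le1 .$$
By (c) and Lemma \ref{sign} this dimension is even. So it is $0$, and
$Cg=C$.
\end{proof}

\end{document}
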